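\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.65in, textwidth=6.8in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\numberwithin{equation}{section}

\begin{document}
\title[Omitted values of Ramanujan's tau-function]{A simple proof that Ramanujan's tau-function omits $\pm1$, $\pm3$, $\pm5$, $\pm7$ and $\pm691$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lehmer's Conjecture, Lucas sequences, Skolem's method}

\begin{abstract}
Balakrishnan, Craig and Ono proved that $\tau(n)\notin\{\pm1,\pm3,\pm5,\pm7,\pm691\}$ for $n>1$. We give a proof which, apart from the primitive divisor theorem for Lucas sequences, needs only classical congruences for $\tau(n)$, textbook algebraic number theory, and arithmetic that can be checked by hand. It uses neither the Chabauty--Coleman method nor a Thue equation solver.
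\end{abstract}
\maketitle

\section{Introduction and statement of results}

In 1916 Ramanujan \cite{Ramanujan} began the study of the integers $\tau(n)$ defined by
\begin{equation}
\sum_{n=1}^{\infty}\tau(n)q^n:=q\prod_{n=1}^{\infty}(1-q^n)^{24}=q-24q^2+252q^3-1472q^4+4830q^5-\cdots.
\end{equation}
They obey several classical congruences (see \cite{SwD, Wilton}). With $\sigma_\nu(n):=\sum_{d\mid n}d^\nu$, we have
\begin{equation}\label{Cong57}
\tau(n)\equiv n\sigma_1(n)\pmod 5\qquad\text{and}\qquad \tau(n)\equiv n\sigma_3(n)\pmod 7,
\end{equation}
and for primes $p$ we have, modulo $23$,
\begin{equation}\label{Cong23}
\tau(p)\equiv\begin{cases}
0 &\text{if } \leg{p}{23}=-1,\\
2 \text{ or } -1 &\text{if } \leg{p}{23}=1,\\
1 &\text{if } p=23.
\end{cases}
\end{equation}

Lehmer \cite{Lehmer} asked whether $\tau(n)$ can be $0$, and the same question makes sense for any integer. Murty, Murty and Shorey \cite{MMS} showed that each odd integer occurs only finitely often, and Lygeros and Rozier \cite{LR} excluded $\pm1$ for $n>1$. Balakrishnan, Craig and Ono \cite{BCO} then obtained the following theorem, which we reprove here.

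\begin{thm}\label{Main}
For every $n>1$, the integer $\tau(n)$ lies outside the set
$$
S:=\{\pm1,\pm3,\pm5,\pm7,\pm691\}.
$$
\end{thm}

The proof in \cite{BCO} starts from the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV}. It also uses Catalan's conjecture, the determination of the perfect powers among the Lucas numbers \cite{BMS}, and the known integer points on $Y^2=X^{11}\pm3$. It ends with Chabauty--Coleman computations on two curves of genus $5$, and with the machine solution of Thue equations of degrees $3$, $11$, $22$ and $345$.

Many more values have since been excluded \cite{BCOT, BGPS, DJ, LL}. The closest argument to ours is that of Luca, Mabaso and St\u{a}nic\u{a} \cite[Proposition 6]{LMS}. They use primitive divisors and congruences to reduce the values $\pm3,\pm5,\pm7$ to the curve $Y^2=X^{11}+3$, and so to a Thue problem of degree $11$. That curve is also covered by the work of Barros \cite{Barros} and Lombardo \cite{Lombardo}. To our knowledge, all earlier treatments of it rely on a Thue equation solver, and $\pm691$ has been excluded only by the computations of \cite{BCO, BCOT}.

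Our proof has three steps. First, primitive divisors and the congruences above eliminate everything except $\tau(p^2)=691$ and $\tau(p^2)=3$, where $p$ is prime. This step follows \cite{BCO, LMS}, and it uses (\ref{Cong23}) in the manner of Lakein and Larsen \cite{LL}. Second, we dispose of $691$ by factoring in $\Z[\sqrt{691}]$ and reducing modulo $89$. Dembner and Jain \cite{DJ} used power residues in a similar way on other curves. Third, we dispose of $3$. No congruence can do this, because of the point $(1,2)$ on $Y^2=X^{11}+3$. Instead we write down five units in a field of degree $11$ and do linear algebra modulo $11$. This is an instance of Skolem's method \cite{Skolem} (see \cite{LombardoSkolem} for a modern account), arranged along the lines of Kummer's lemma on units \cite[Theorem 5.36]{Washington} and using Kummer's logarithmic derivatives.

\begin{remark}
Like the earlier proofs, ours quotes the primitive divisor theorem, whose own proof involves linear forms in logarithms and computer calculation. We need it only for prime indices $d\geq5$, where there are finitely many exceptions. No other Diophantine result is quoted.
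\end{remark}

\section{Nuts and bolts}

Here we recall what we need about Lucas sequences and $\tau(n)$, and then we treat the two curves.

\subsection{Lucas sequences and primitive divisors}

Let $\alpha\neq\beta$ be the roots of $X^2-PX+Q$, where $P,Q\in\Z$. The numbers
$$
u_n:=\frac{\alpha^n-\beta^n}{\alpha-\beta}
$$
are integers, and $u_d\mid u_n$ whenever $d\mid n$. We call $(\alpha,\beta)$ a \emph{Lucas pair} if $P$ and $Q$ are nonzero and coprime and $\alpha/\beta$ is not a root of unity. A \emph{primitive divisor} of $u_n$ is a prime which divides $u_n$ but not $(\alpha-\beta)^2u_1\cdots u_{n-1}$.

\begin{thm}[Bilu, Hanrot and Voutier]\label{BHV}
If $(\alpha,\beta)$ is a Lucas pair with $Q>377$, and $d\geq5$ is prime, then $u_d$ has a primitive divisor.
\end{thm}

For $d>30$ this is Theorem 1.4 of \cite{BHV}. For $d<30$ it is read from Table 1 of \cite{BHV}, due to Voutier \cite{Voutier}, where the exceptions of prime index have $Q\in\{-1,2,3,4,5,11,55,377\}$.

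A primitive divisor $\ell$ of $u_d$ does not divide $Q$, since otherwise $u_d\equiv P^{d-1}\not\equiv0\pmod\ell$. So $X^2-PX+Q$ has two distinct nonzero roots in $\F_{\ell^2}$, and their ratio has order $d$. Therefore
\begin{equation}\label{Order}
d\mid \ell^2-1.
\end{equation}

\subsection{Properties of $\tau(n)$}

Besides (\ref{Cong57}) and (\ref{Cong23}), we use the following standard facts. The first two are due to Mordell \cite{Mordell}. The third follows from Jacobi's identity for $\prod(1-q^n)^3$.

\begin{thm}\label{Hecke}
The function $\tau$ has the following properties.
\begin{enumerate}
\item It is multiplicative.
\item For primes $p$ and $m\geq2$, we have $\tau(p^m)=\tau(p)\tau(p^{m-1})-p^{11}\tau(p^{m-2})$. Equivalently, $\tau(p^m)=u_{m+1}$ for $P=\tau(p)$ and $Q=p^{11}$.
\item It takes odd values exactly at the odd squares.
\end{enumerate}
\end{thm}

\subsection{Integer points on two curves}

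\subsubsection{The curve $Y^2=X^{11}+691$}

\begin{lem}\label{Curve691}
No integers $x,y$ satisfy $y^2=x^{11}+691$.
\end{lem}

\begin{proof}
We work in $\Z[\sqrt{691}]$, the ring of integers of $\Q(\sqrt{691})$. The element
$$
\mu:=5580152383+212279001\sqrt{691}
$$
has norm $-2$. Hence it generates the ramified prime above $2$, and $\eps:=\mu^2/2$ is a unit of norm $1$ with $1<\eps<10^{20}$. Since $691\pm1$ are not squares, any unit $a+b\sqrt{691}>1$ has $b\geq2$, and so exceeds $100$. Thus $\eps$ is not an $11$th power, and it generates the units modulo $11$th powers.

Next we check that the class number is prime to $11$. The Minkowski bound is less than $27$, and $7$, $13$ and $17$ are inert. For $k=26,25,27,1,4$, the norms of $k+\sqrt{691}$ are
$$
-3\cdot5,\qquad -2\cdot3\cdot11,\qquad 2\cdot19,\qquad -2\cdot3\cdot5\cdot23,\qquad -3^3\cdot5^2.
$$
Conjugate ideals have inverse classes, so the first four norms show that a prime above $3$ generates the class group. As $4+\sqrt{691}$ is divisible by neither $3$ nor $5$, the first and last norms show that the order of this class divides $3+2$ or $3-2$.

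Now suppose that $y^2-691=x^{11}$. The left side is divisible by neither $4$ nor $691^2$, so $x$ is prime to $2\cdot691$, and the factors $y\pm\sqrt{691}$ are coprime. Therefore
$$
y+\sqrt{691}=\eps^r\gamma^{11}\qquad\text{and}\qquad y-\sqrt{691}=\eps^{-r}\bar\gamma^{11}
$$
for some $r\in\Z$ and $\gamma\in\Z[\sqrt{691}]$. Map to $\F_{89}$ by $\sqrt{691}\mapsto35$. Then $\mu\mapsto34+28\cdot35=35$, and so $\eps\mapsto34$. The $11$th powers in $\F_{89}$ are $0$ and the $8$th roots of unity, namely
$$
H=\{0,\pm1,\pm12,\pm34,\pm37\}.
$$
Since $34\in H$, both $y+35$ and $y-35$ lie in $H$. However, no two elements of $H$ differ by $70=-19$.
\end{proof}

\subsubsection{The curve $Y^2=X^{11}+3$}

From now on, let $\eps:=2+\sqrt3$, let $\rho$ be its real $11$th root, and put $t:=\rho+\rho^{-1}$. The polynomial
$$
f(T):=T^{11}-11T^9+44T^7-77T^5+55T^3-11T-4
$$
satisfies $f(X+X^{-1})=X^{11}+X^{-11}-4$. Its roots are the numbers $\zeta\rho+(\zeta\rho)^{-1}$ with $\zeta^{11}=1$, and only $t$ is real. We have $f(4+W)=W^{11}+11E(W)$, where $E\in\Z[W]$ satisfies
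\begin{equation}\label{E}
E(W)\equiv3+W+9W^2+6W^3+5W^5+3W^6\pmod{11,\,W^7}.
\end{equation}
So $f(4+W)$ is Eisenstein at $11$. Hence $K:=\Q(t)$ has degree $11$, and by Dirichlet's theorem its ring of integers $\OO$ has unit group $\OO^\times\cong\{\pm1\}\times\Z^5$. Moreover, $11$ is totally ramified. If $v$ is the valuation above $11$ and $w:=t-4$, then
$$
v(w)=1,\qquad v(11)=11,\qquad \OO/11\OO=\F_{11}[w]/(w^{11}).
$$

An element $g\in K$ with $v(g)=0$ reduces modulo $11$ to a polynomial $g(w)$ with $g(0)\neq0$. We define $\lambda(g)=(\lambda_1,\dots,\lambda_6)\in\F_{11}^6$ by
$$
-\frac{w\,g'(w)}{g(w)}\equiv\lambda_1w+\dots+\lambda_6w^6\pmod{w^7}.
$$
Then $\lambda(gh)=\lambda(g)+\lambda(h)$, so $\lambda$ kills $11$th powers. If $g(w)/g(0)=1+e_1w+e_2w^2+\cdots$, then the entries of $\lambda(g)$ are given by Newton's recursion
\begin{equation}\label{Newton}
\lambda_k=-ke_k-\sum_{i=1}^{k-1}e_i\lambda_{k-i}.
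\end{equation}

\begin{lem}\label{Units}
Every unit $\xi\in\OO^\times$ has the following properties.
\begin{enumerate}
\item The vector $\lambda(\xi)$ satisfies $\lambda_6=6\lambda_2+4\lambda_4+8\lambda_5$.
\item There is no integer $k\geq1$ for which $v(\xi-1)=11k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We build five units from the following ten elements $g(t)$.
$$
\begin{array}{l|c|l|l}
g(t)&|\text{norm}|&g(t)\bmod 11&\lambda(g(t))\\ \hline
t&2^2&4+w&(8,9,6,4,10,3)\\
t-2&2&2+w&(5,3,4,9,1,5)\\
t+2&2\cdot3&6+w&(9,4,3,5,1,9)\\
t-1&3&3+w&(7,5,2,3,10,4)\\
t+1&5&5+w&(2,4,8,5,10,9)\\
t^2-2&2\cdot7&3+8w+w^2&(1,4,0,6,6,4)\\
t^3-3t-1&3\cdot17&7+w+w^2+w^3&(3,4,8,1,6,1)\\
t^2-t-1&11&7w+w^2&\text{not defined}\\
t^2+2t-1&7^3\cdot17&1+10w+w^2&(1,10,9,10,1,2)\\
t^3-t^2-4t+3&5^4&2+3w+w^3&(4,5,2,6,5,8)
\end{array}
$$
Up to sign, the norm of $g(t)$ is the product of $f(c)$ over the roots $c$ of $g$. In each of the first eight rows, these roots are the conjugates of $\omega+\omega^{-1}$ for a root of unity $\omega$ of order prime to $11$. The map $c\mapsto f(c)+4$ permutes them, so the norm is $\pm g(4)$. In the last two rows, $f$ is congruent modulo $g$ to $373T-160$ and to $21T^2+25T-31$ respectively, which gives the norms $\pm5831$ and $\pm625$.

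For each $\ell\in\{2,3,5,7,17\}$, we claim that only one prime $\mathfrak l$ above $\ell$ divides any of the ten elements, and that it has norm $\ell$. Since $\deg g\leq3$, the residue of $t$ modulo such a prime is a root of $f$ in $\F_{\ell^6}$. Every element of $\F_{\ell^6}$ has the form $X+X^{-1}$ with $X\in\F_{\ell^{12}}^\times$, and $X\mapsto X^{11}$ is injective on this group because $11\nmid\ell^{12}-1$. Hence $f$ is injective on $\F_{\ell^6}$. The root is therefore unique, and so it is the class of some $c\in\Z$. Thus $\mathfrak l$ divides the ideal $(\ell,t-c)$. This ideal contains every $g(t)$ in the table whose norm is divisible by $\ell$, and one of those norms is not divisible by $\ell^2$. So $(\ell,t-c)$ has norm $\ell$, which proves the claim.

There is also just one prime above $11$. Therefore the following five elements, which have norm $\pm1$, are units.
$$
\renewcommand{\arraystretch}{1.3}
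\begin{array}{l|cccccc}
\text{unit}&\lambda_1&\lambda_2&\lambda_3&\lambda_4&\lambda_5&\lambda_6\\ \hline
t\,(t-2)^{-2}&9&3&9&8&8&4\\
(t+2)(t-1)^{-1}(t-2)^{-1}&8&7&8&4&1&0\\
(t^3-t^2-4t+3)(t+1)^{-4}&7&0&3&8&9&5\\
(t^2+2t-1)(t-1)(t-2)^3(t^3-3t-1)^{-1}(t^2-2)^{-3}&6&8&4&10&1&8\\
(t^2-t-1)^{11}/11&7&10&10&4&10&2
\end{array}
$$
The first four rows come from the previous table. Since $w^{11}=-11E(w)$, the last unit equals $-E(w)\big((t^2-t-1)/w\big)^{11}$. Its row is therefore $\lambda(E(w))$, which we get from (\ref{E}) and (\ref{Newton}).

The first five columns have determinant $3$ in $\F_{11}$. As $\OO^\times/(\OO^\times)^{11}$ has dimension $5$, the rows span $\lambda(\OO^\times)$, and the kernel of $\lambda$ on $\OO^\times$ is exactly $(\OO^\times)^{11}$. Each row satisfies the relation in (1), so (1) follows.

For (2), take a counterexample $\xi$ with $k$ minimal. Then $\xi\equiv1\pmod{11}$, so $\lambda(\xi)=0$, and $\xi=(1+\delta)^{11}$ for some unit $1+\delta$. The residue field of $v$ is $\F_{11}$, so $j:=v(\delta)\geq1$. By the binomial theorem, $v(\xi-1)$ equals $11$ if $j=1$, and equals $11+j$ if $j\geq2$. Hence $j\geq2$ and $j=11(k-1)+1$. This forces $k\geq2$, and then $1+\delta$ contradicts the minimality of $k$.
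\end{proof}

\begin{lem}\label{Curve3}
If $x,y$ are integers with $y^2=x^{11}+3$ and $y\equiv2\pmod{23}$, then $(x,y)=(1,2)$.
\end{lem}

\begin{proof}
Since $y^2-3$ is divisible by neither $4$ nor $9$, the integer $x$ is prime to $6$. So $y\pm\sqrt3$ are coprime in the principal ideal domain $\Z[\sqrt3]$, whose units are $\pm\eps^r$. Thus $y+\sqrt3=\eps^r\gamma^{11}$ with $0\leq r\leq10$. Mapping to $\F_{23}$ by $\sqrt3\mapsto7$ gives $9=\pm9^r$. As $9$ has order $11$, we get $r=1$. Write $\gamma=a+b\eps^{-1}$ with $a,b\in\Z$, so that $\bar\gamma=a+b\eps$. Subtracting the conjugate equation gives
\begin{equation}\label{Thue}
\eps\gamma^{11}-\eps^{-1}\bar\gamma^{11}=\eps-\eps^{-1}.
\end{equation}

Now consider
$$
\eta:=\frac{\rho\gamma-\rho^{-1}\bar\gamma}{\rho-\rho^{-1}}=a-bs,\qquad\text{where}\qquad
s:=\frac{\rho^{10}-\rho^{-10}}{\rho-\rho^{-1}}=t^9-8t^7+21t^5-20t^3+5t.
$$
This element lies in $\OO$, and its conjugates are obtained by replacing $\rho$ with $\zeta\rho$. Since $\prod_{\zeta^{11}=1}(\zeta A-\zeta^{-1}B)=A^{11}-B^{11}$, equation (\ref{Thue}) says that $\eta$ has norm $1$. So $\eta$ is a unit. Substituting $t=4+w$, we find that
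$$
s\equiv9w+w^2+9w^3+6w^4+10w^5+4w^6\pmod{11,\,w^7}.
$$
In particular $v(s)=1$, and so $11\nmid a$.

We first show that $11\mid b$. Let $c:=b/a\in\F_{11}$. By (\ref{Newton}), the vector $\lambda(\eta)=\lambda(1-cs)$ has entries
\begin{align*}
\lambda_1&=9c, & \lambda_4&=2c+7c^2+5c^3+5c^4,\\
\lambda_2&=2c+4c^2, & \lambda_5&=6c+7c^2+5c^3+4c^4+c^5,\\
\lambda_3&=5c+5c^2+3c^3, & \lambda_6&=2c+5c^2+7c^3+8c^5+9c^6.
\end{align*}
Lemma~\ref{Units} (1) then reads
$$
c^2(9c^4+3c^2+2c+7)=0.
$$
At $c=1,\dots,10$ the quartic factor takes the values $10,2,10,2,8,10,8,9,5,6$. Hence $c=0$.

Suppose that $b\neq0$, and let $11^k$ exactly divide $b$, so that $k\geq1$. Expanding (\ref{Thue}) gives
$$
\sum_{j=0}^{11}\binom{11}{j}\frac{\eps^{1-j}-\eps^{j-1}}{\eps-\eps^{-1}}\,a^{11-j}b^j=1,
$$
where the fractions are integers. The term with $j=0$ is $a^{11}$, the term with $j=1$ vanishes, and the other terms are divisible by $11^{2k+1}$. So $a^{11}\equiv1\pmod{11^{2k+1}}$, and hence $a\equiv1\pmod{11^{2k}}$. It follows that
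$$
v(a-1)\geq22k>11k+1=v(bs),
$$
and so $v(\eta-1)=11k+1$. This contradicts Lemma~\ref{Units} (2).

Therefore $b=0$. Then (\ref{Thue}) gives $a=1$, so $y+\sqrt3=\eps$ and $(x,y)=(1,2)$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

Suppose that $n>1$ and $\tau(n)\in S$. By Theorem~\ref{Hecke} (3), $n$ is an odd square. Choose a prime power $p^m>1$ that exactly divides $n$, and a prime $d\mid m+1$. Both $p$ and $d$ are odd. Put $P:=\tau(p)$, which is even, and $Q:=p^{11}$. By Theorem~\ref{Hecke}, $u_d$ divides $u_{m+1}=\tau(p^m)$, which divides $\tau(n)$. Every divisor of an element of $S$ lies in $S$, so
$$
u_d=\tau(p^{d-1})\in S.
$$

If $p\mid P$, then the recurrence gives $p^2\mid u_d$, which is impossible. So $p\nmid P$, and in particular $p\neq5,7$ by (\ref{Cong57}). Also, $\alpha/\beta+\beta/\alpha=P^2/Q-2$ is not an integer, so $\alpha/\beta$ is not a root of unity. Thus $(\alpha,\beta)$ is a Lucas pair.

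We first assume that $d\geq5$. By Theorem~\ref{BHV}, we have $u_d=\pm\ell$ for a primitive divisor $\ell\in\{3,5,7,691\}$. The corresponding values of $\ell^2-1$ are $8$, $24$, $48$ and $2^3\cdot3\cdot5\cdot23\cdot173$. So (\ref{Order}) forces
$$
u_d=\pm691\qquad\text{and}\qquad d\in\{5,23,173\}.
$$
Three congruences rule this out.

Modulo $5$, (\ref{Cong57}) gives $u_d\equiv p^{d-1}(1+p+\dots+p^{d-1})$. This is $d$ if $p\equiv1$, it is $1$ if $p\equiv-1$, and it is $1$ or $\pm2$ if $p\equiv\pm2$. None of these is congruent to $-691\equiv4$. Hence $u_d=691$.

Modulo $4$, the recurrence gives $u_d\equiv(-Q)^{(d-1)/2}$, because $P$ is even. Since $691\equiv3\pmod4$, the exponent $(d-1)/2$ is odd. Hence $d=23$.

Modulo $7$, we have $p^3\equiv\pm1$, so (\ref{Cong57}) gives $u_{23}\equiv2p^{22}$ or $u_{23}\equiv p^{22}$. Both are squares modulo $7$, while $691\equiv5$ is not.

This leaves $d=3$, where $u_3=P^2-p^{11}$. By (\ref{Cong23}) and Euler's criterion, the pair $(P,p^{11})$ is congruent modulo $23$ to one of
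$$
(0,-1),\qquad(2,1),\qquad(-1,1),\qquad(1,0).
$$
Accordingly, $u_3\equiv1$, $3$, $0$ or $1\pmod{23}$. Since $691\equiv1\pmod{23}$, the only possibilities in $S$ are $u_3=1$, $u_3=691$, and $u_3=3$ with $P\equiv2\pmod{23}$. In the first case $p^{11}=(P-1)(P+1)$ with coprime factors, so one factor is $\pm1$ and $p^{11}\leq3$, which is absurd. The second case contradicts Lemma~\ref{Curve691}. In the third case Lemma~\ref{Curve3} gives $p=1$, which is not prime. \qed

\end{document}
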